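\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\title{Sharp Hardy inequalities for monotone functions\\ on partially ordered measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arcozzi, Barza, Garcia-Domingo and Soria showed that the weighted Hardy inequality for decreasing functions can be tested on characteristic functions, provided the predecessors of each point are totally ordered. We drop this restriction. We characterize the spaces on which their theorem holds, and prove it, with a constant of optimal order, for positively correlated measures with bounded jumps. In particular, for $p>1$ and every $n$, the norm of the Hardy operator on $L^p_{\rm dec}(\R^n_+,w)$ is at most the $B_p(\R^n_+)$ constant of $w$, and this is best possible.
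\end{abstract}

\section{Introduction}

Ari\~no and Muckenhoupt \cite{AM} proved that the Hardy operator is bounded on the decreasing functions of $L^p(\R_+,w)$ as soon as it is bounded on the functions $\chi_{(0,a)}$. Arcozzi, Barza, Garcia-Domingo and Soria \cite{ABGS} extended this testing theorem to partially ordered measure spaces in which the predecessors of each point form a chain. By iteration, they also obtained it for the operator
$$
Sf(x)=\frac1{x_1\cdots x_n}\int_0^{x_1}\!\!\cdots\int_0^{x_n}f(u)\,du
$$
on functions that decrease in each variable. For $p>1$, their proof bounds the norm of $S$ by $(C_p[w]_p)^n$, where $[w]_p$ is the supremum of $w(D)^{-1}\int(S\chi_D)^pw$ over the decreasing sets $D$.

For $n=1$ the bound $[w]_p$ is known. It follows from the method of Carro and Soria \cite{CS}, and the dependence of the norm on $[w]_p$ is studied by Boza and Soria \cite{BS}. Quantitative forms of the implication $B_p\Rightarrow B_{p-\varepsilon}$ are also known on the half-line (see \cite{Ne}, \cite{CL}, and \cite{SGPS} for sequences). We are not aware of sharp estimates for general weights when $n\ge2$, or of testing theorems beyond the spaces of \cite{ABGS} and their products.

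Our main result, Theorem~\ref{main}, uses neither a total order nor iteration. In $\R^n_+$ it gives, for $p>1$ and $f$ decreasing,
$$
\|Sf\|_{L^p(w)}\le[w]_p\,\|f\|_{L^p(w)},
$$
which is sharp in every dimension. It also applies to non-product measures and to distributive lattices of infinite dimension. In Section~2 we find, in addition, the exact bound in the setting of \cite{ABGS}, and a necessary and sufficient condition on a space for the testing theorem to hold. In Section~3 we obtain the optimal $\varepsilon$ in the $p-\varepsilon$ property, and we treat finite-dimensional spaces with arbitrarily large jumps.

\medskip

Let $X$ be a measurable space with a partial order $\le$ whose graph is measurable, and write $X_x=\{u:u\le x\}$. All sets and functions are assumed measurable, and functions take values in $[0,\infty]$. A set $D$ is decreasing if $\chi_D$ is. We are given probability measures $\mu_x$, depending measurably on $x\in X$, such that:
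\begin{enumerate}
\item $\mu_x(X_x)=1$.
\item If $u\le x$, then $\mu_x(X_u)>0$ and $\mu_x(E\cap X_u)=\mu_x(X_u)\mu_u(E)$ for all $E$.
\end{enumerate}
Any measure $\mu$ with $0<\mu(X_x)<\infty$ produces such a family by conditioning on $X_x$. The Hardy operator is
$$
Sf(x)=\int_{X_x}f\,d\mu_x .
$$
We call $X$ a \emph{forest} if every $X_x$ is totally ordered, as is assumed in \cite{ABGS}. In the main theorem we replace this by two conditions, where $1\le K<\infty$:
\begin{itemize}
\item[(A)] \emph{Positive correlation.} $\mu_x(D\cap D')\ge\mu_x(D)\mu_x(D')$ for all $x$ and all decreasing sets $D,D'$.
\item[(J$_K$)] \emph{Bounded jumps.} For each $x$ and $\kappa>K$ there is a countable set $Q\subset X_x$ such that every $y\le x$ is the start of a finite chain $y=u_0\le u_1\le\dots\le u_m=x$, with $u_i\in Q$ and $\mu_{u_i}(X_{u_{i-1}})\ge1/\kappa$ for $1\le i\le m$.
\end{itemize}
On $\{0,1\}^n$, condition (A) is known as the downward FKG property (see \cite{Li}). Taking $D'=X_u$ shows that, under (A), $S$ preserves decreasing functions. Here are some examples:
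\begin{itemize}
\item Every forest satisfies (A), since the decreasing subsets of a chain are nested.

\item Let $X=\R^n_+=(0,\infty)^n$ with the coordinatewise order, and $d\mu=\rho\,dx$. Assume that $\rho$ is positive, integrable on bounded sets, and satisfies $\rho(x\vee y)\rho(x\wedge y)\ge\rho(x)\rho(y)$. Then (A) is the continuous FKG inequality \cite{KR}. Since $\mu(X_x)$ is continuous in $x$, (J$_1$) holds, with $Q$ the set of $u\le x$ for which all $u_i/x_i$ are rational.

\item Let $X$ be a countable distributive lattice with finite sets $X_x$, and $\mu$ the counting measure. Then (A) is the FKG inequality \cite{FKG}, and (J$_2$) holds. Indeed, if $x$ covers $u$, each $y\le x$ is determined by $y\wedge u\in X_u$ and $y\vee u\in\{u,x\}$, so $\mu(X_x)\le2\mu(X_u)$.
\end{itemize}

Our basic tool is the following reverse weak-type inequality. For Lebesgue measure it is closely related to the multidimensional rising sun lemma of Korenovskyy, Lerner and Stokolos \cite{KLS}.

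\begin{lemma}\label{cover}
Assume {\rm(A)} and {\rm(J$_K$)}. Let $D$ be a decreasing set and $\varphi=S\chi_D$. Then, for $x\in X$ and $0<t<1$,
$$
\min(\varphi(x),t)\le\int_{\{\varphi\ge t/K\}}\min(\varphi,t)\,d\mu_x .
$$
\end{lemma}

\begin{proof}
The function $\varphi$ is decreasing, so both sides equal $t$ if $\varphi(x)\ge t$. Suppose that $\varphi(x)<t$. Fix $\kappa>K$, take $Q$ as in (J$_K$), and let $v_1,v_2,\dots$ be the points of $Q$ at which $t/\kappa<\varphi\le t$.

The sets $X_{v_j}$ cover $D\cap X_x$. To see this, join $y\in D\cap X_x$ to $x$ by a chain as in (J$_K$), and let $i$ be the first index with $\varphi(u_i)\le t$. Since $\varphi(y)=1$, we have $i\ge1$ and
$$
\varphi(u_i)\ge\mu_{u_i}(X_{u_{i-1}})\,\varphi(u_{i-1})>t/\kappa .
$$

Put $R_j=X_{v_j}\setminus\bigcup_{i<j}X_{v_i}$. The set removed is decreasing, so (A) gives $\mu_{v_j}(D\cap R_j)\le\varphi(v_j)\mu_{v_j}(R_j)$. We multiply by $\mu_x(X_{v_j})$ and sum. Since $t/\kappa<\varphi(v_j)\le\min(\varphi,t)$ on $R_j$, we get
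$$
\varphi(x)=\sum_j\mu_x(D\cap R_j)\le\sum_j\varphi(v_j)\mu_x(R_j)\le\int_{\{\varphi>t/\kappa\}}\min(\varphi,t)\,d\mu_x .
$$
Now let $\kappa\downarrow K$.
\end{proof}

\section{Sharp weighted Hardy inequality}

As in \cite{ABGS}, monotonicity may refer to a second order $\prec$, subject to:
\begin{enumerate}
\item $x\le y$ implies $x\prec y$.
\item $S$ preserves $\prec$-decreasing functions.
\end{enumerate}
Under (A), one can take $\prec$ equal to $\le$. Let $\nu$ be a measure on $X$, let $0<p<\infty$, and write $\|\cdot\|_p$ for the norm of $L^p(\nu)$. We denote by $\|S\|_{p,\nu}$ and $[\nu]_p$ the least constants in $[1,\infty]$ such that
$$
\|Sf\|_p\le\|S\|_{p,\nu}\|f\|_p,\qquad\int_X(S\chi_D)^p\,d\nu\le[\nu]_p\,\nu(D),
$$
for all $\prec$-decreasing functions $f$ and sets $D$. Thus $[\nu]_p-1$ is the best constant in the condition of \cite[Theorem 2.2]{ABGS}, and $[\nu]_p^{1/p}\le\|S\|_{p,\nu}$.

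Once $x$ is fixed, $f^*$ is the decreasing rearrangement of $f$ with respect to $\mu_x$, and $f^{**}(s)=s^{-1}\int_0^sf^*$. We will compare $S$ with the operator
$$
Tf(x)=\bigg(\int_0^\infty pt^{p-1}\mu_x(\{f>t\})^p\,dt\bigg)^{1/p}=\bigg(\int_0^1f^*(s)^p\,d(s^p)\bigg)^{1/p}.
$$

\begin{remark}\label{facts}\
\begin{itemize}
\item $T$ is monotone and homogeneous, and it preserves $\prec$-decreasing functions. For such functions, testing on the level sets gives
\begin{equation}\label{T}
\|Tf\|_p\le[\nu]_p^{1/p}\|f\|_p .
\end{equation}

\item If $p\le1$, then $(\int_0^\infty g)^p\le\int_0^\infty pt^{p-1}g(t)^p\,dt$ for decreasing $g$. Hence $Sf\le Tf$, and $\|S\|_{p,\nu}=[\nu]_p^{1/p}$ on every space. This is the argument of \cite{ABGS}, which needs no total order in this range.

\item Let $p>1$, and set $r=2/3$ for the rest of the paper. Then
\begin{equation}\label{convex}
h^r=\sum_jh_j^r\quad\Longrightarrow\quad(Th)^r\le3\sum_j(Th_j)^r .
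\end{equation}
Indeed, $(Th(x))^r$ is the norm of $(h^r)^*$ in $L^{p/r}((0,1),d(s^p))$. Replacing $(h^r)^*$ by the larger function $(h^r)^{**}$ makes this quantity subadditive in $h^r$. By Hardy's inequality, the replacement increases it at most by the factor $1/(1-r)=3$.

\item By monotone convergence, it is enough to estimate $Sf$ for \emph{simple} $f$, meaning finite sums $\sum b_j\chi_{D_j}$ with $b_j>0$ and nested $\prec$-decreasing sets $D_j$ of finite $\nu$-measure. If $[\nu]_p<\infty$, then $\|Sf\|_p<\infty$ for these functions.
\end{itemize}
\end{remark}

\begin{theorem}\label{main}
Assume {\rm(A)} and {\rm(J$_K$)}, and let $1<p<\infty$. Then, for every measure $\nu$,
$$
[\nu]_p^{1/p}\le\|S\|_{p,\nu}\le(1+\log K)^{p-1}\,[\nu]_p .
$$
\end{theorem}

The upper bound is exact for $K=1$ (Theorem~\ref{Rn}), and its order of growth in $K$ is optimal (Theorem~\ref{example}).

\begin{proof}
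Put $c=1+\log K$ and fix $x$. For bounded $h$ and $0<a<1$,
\begin{equation}\label{tail}
\int_a^1h^*(s)\,ds=\sup_{\lambda\ge0}\bigg(\int\min(h,\lambda)\,d\mu_x-a\lambda\bigg),
\end{equation}
the supremum being attained at $\lambda=h^*(a)$. This formula shows that the left-hand side is superadditive in $h$.

Let $D$ be decreasing, $\varphi=S\chi_D$ and $\delta=\varphi(x)$, so that $\chi_D^{**}(s)=\min(1,\delta/s)$. For $0<\lambda\le1$, integrate Lemma~\ref{cover} over $(0,\lambda)$ against $dt/t$:
\begin{align*}
\int_0^1\min(\chi_D^{**},\lambda)\,ds&=\int_0^\lambda\min(\delta,t)\,\frac{dt}t
\le\int_X\int_0^{\min(\lambda,K\varphi)}\min(\varphi,t)\,\frac{dt}t\,d\mu_x\\
&\le\int_X\min(c\varphi,\lambda)\,d\mu_x .
\end{align*}
The inequality between the first and last terms persists for $\lambda>1$. Formula (\ref{tail}), used on $(0,1)$ and on $X$, then gives $\int_a^1\chi_D^{**}\le c\int_a^1\varphi^*$.

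If $f=\sum b_j\chi_{D_j}$ is simple, then $f^{**}=\sum b_j\chi_{D_j}^{**}$, and superadditivity yields
\begin{equation}\label{major}
\int_a^1f^{**}\,ds\le c\int_a^1(Sf)^*\,ds,\qquad0<a<1 .
\end{equation}
The function $\psi(s)=p(\int_0^sf^*)^{p-1}$ is increasing, so it is a positive superposition of the functions $\chi_{(a,1)}$. Also, $\psi\,ds=(f^{**})^{p-1}d(s^p)$. Let $I^p=\int_0^1(f^{**})^p\,d(s^p)$, which is finite. By (\ref{major}) and H\"older's inequality,
$$
I^p=\int_0^1f^{**}\psi\,ds\le c\int_0^1(Sf)^*\psi\,ds\le c\,T(Sf)(x)\,I^{p-1}.
$$
Thus $I\le c\,T(Sf)(x)$, and a second use of H\"older's inequality gives
$$
(Sf(x))^p=\int_0^1f^*\psi\,ds\le Tf(x)\,I^{p-1}\le c^{p-1}\,Tf(x)\,\big(T(Sf)(x)\big)^{p-1}.
$$
Finally, integrate in $x$ and apply (\ref{T}) to $f$ and to $Sf$:
$$
\|Sf\|_p^p\le c^{p-1}\|Tf\|_p\|T(Sf)\|_p^{p-1}\le c^{p-1}[\nu]_p\|f\|_p\|Sf\|_p^{p-1}.
$$
If $[\nu]_p<\infty$, then $\|Sf\|_p<\infty$, and the result follows.
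\end{proof}

On forests no bound on the jumps is needed, as was shown in \cite{ABGS}. The next theorem is the optimal form of that result.

\begin{theorem}\label{forest}
Let $X$ be a forest, $1<p<\infty$, and $[\nu]_p\le B<\infty$. Then
$$
\|S\|_{p,\nu}\le\frac1{1-(1-1/B)^{1/p}}\le pB .
$$
The first bound is best possible for every $p$ and $B$.
\end{theorem}

\begin{proof}
Let $\phi(z)=1-(1-z)^p$ on $[0,1]$. The quotient
$$
\frac{\phi(z)}{z\phi'(z)}=\int_0^1\Big(\frac{1-sz}{1-z}\Big)^{p-1}ds
$$
increases with $z$. Hence $\phi(yz)/\phi(z)$ increases with $z$ for $0\le y\le1$, and comparison with $z=1$ gives $\phi(yz)\le\phi(y)\phi(z)$.

Let $f$ be simple and $g=(Sf)^p-(Sf-f)^p$. Then $g$ is $\prec$-decreasing, because $a^p-(a-b)^p$ increases in both variables for $0\le b\le a$. Fix $x$ with $Sf(x)>0$, and let $b_1>\dots>b_m$ be the values of $f$ on $X_x$. Put $D_k=\{f\ge b_k\}\cap X_x$ and $M_k=\mu_x(D_k)$, and let $a_k$ be the $\mu_x$-average of $f$ on $D_k$. Set $M_0=a_0=0$.

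If $u\in D_k$, then $X_u$ is an initial segment of the chain $D_k$. So $Sf(u)\ge a_k$, and therefore $g(u)\ge a_k^p\phi(b_k/a_k)$. With $z_k=1-M_{k-1}/M_k$, we have
$$
(M_ka_k)^p-(M_{k-1}a_{k-1})^p=M_k^pa_k^p\,\phi(z_kb_k/a_k)\le(M_k^p-M_{k-1}^p)\,a_k^p\,\phi(b_k/a_k).
$$
Summing in $k$ gives $(Sf(x))^p\le\int_0^1g^*\,d(s^p)$, that is, $Sf\le T(g^{1/p})$. By (\ref{T}),
$$
\|Sf\|_p^p\le B\big(\|Sf\|_p^p-\|Sf-f\|_p^p\big).
$$
Hence $\|Sf\|_p-\|f\|_p\le\|Sf-f\|_p\le(1-1/B)^{1/p}\|Sf\|_p$, which is the first bound. The second is Bernoulli's inequality.

For sharpness, let $B>1$ and $\theta>1$. On $X=\mathbb Z$ take $\mu(X_k)=\theta^k$ and $\nu(\{k\})=\rho^k$, where $\rho=\theta^p-(\theta^p-1)/B$. Summing geometric series, we find $[\nu]_p=(\theta^p-1)/(\theta^p-\rho)=B$. If $1<\sigma<\rho^{1/p}$, the function $f(k)=\sigma^{-k}\chi_{\{k\le0\}}$ is in $L^p(\nu)$ and satisfies $Sf\ge\frac{\theta-1}{\theta-\sigma}f$. So $\|S\|_{p,\nu}\ge(\theta-1)/(\theta-\rho^{1/p})$, which tends to the stated bound as $\theta\to\infty$.
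\end{proof}

For the other two examples of the introduction, Theorem~\ref{main} reads as follows.

\begin{corollary}
Let $1<p<\infty$. In each case below, $S$ is bounded on the decreasing functions of $L^p(\nu)$ if and only if $[\nu]_p<\infty$.
\begin{enumerate}
\item {\bf(Densities on $\R^n_+$)} If $Sf(x)=\int_{X_x}f\rho\,\big/\int_{X_x}\rho$, with $\rho$ as in the introduction, then $\|S\|_{p,\nu}\le[\nu]_p$.
\item {\bf(Distributive lattices)} For the counting measure on a countable distributive lattice with finite sets $X_x$, we have $\|S\|_{p,\nu}\le(1+\log2)^{p-1}[\nu]_p$. This covers $\mathbb N^n$, uniformly in $n$, and the average of a function over the divisors of an integer.
\end{enumerate}
\end{corollary}

We now drop (A) and (J$_K$), and determine all the spaces on which the testing theorem holds. The first step is a way of producing measures that satisfy the testing condition.

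\begin{lemma}\label{measure}
Let $1<p<\infty$, and suppose that $Tf\le Cf$ on $X$, with $C\ge1$. For every measure $\nu_0$ there is a measure $\nu\ge\nu_0$ with $[\nu]_p\le2C^p$ and $\int f^p\,d\nu\le2\int f^p\,d\nu_0$.
\end{lemma}

\begin{proof}
For $0<\theta<1$, let $\sigma_x(u,\theta)=\mu_x(\{f>f(u)\})+\theta\mu_x(\{f=f(u)\})$. This is the usual randomized quantile transform: under $d\mu_x\,d\theta$ it is uniformly distributed on $(0,1)$, and $f=f^*(\sigma_x)$ almost everywhere. Define
$$
Pg(x)=\int_X\int_0^1g(u)\,p\,\sigma_x(u,\theta)^{p-1}\,d\theta\,d\mu_x(u).
$$
Then $P(f^p)=(Tf)^p\le C^pf^p$. Also, for every set $D$,
$$
P\chi_D(x)\ge\int_0^{\mu_x(D)}ps^{p-1}\,ds=(S\chi_D(x))^p.
$$
Set $\nu(E)=\sum_{k\ge0}(2C^p)^{-k}\int P^k\chi_E\,d\nu_0$. The first inequality gives the bound for $\int f^p\,d\nu$. The second gives $\int(S\chi_D)^p\,d\nu\le\int P\chi_D\,d\nu\le2C^p\nu(D)$.
\end{proof}

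\begin{theorem}\label{criterion}
Let $1<p<\infty$. For any $(X,\mu_x,\le)$ and $\prec$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\|S\|_{p,\nu}<\infty$ for every measure $\nu$ with $[\nu]_p<\infty$.
\item[(b)] If $f$ is $\prec$-decreasing and $Tf\le Cf$ for some constant $C$, then $Sf\le C'f$ for some constant $C'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (b) fails for $f$, and choose $x_j$ with $Sf(x_j)>2^jf(x_j)$. Then $0<f(x_j)<\infty$, because $f(x_j)=0$ would force $Tf(x_j)=Sf(x_j)=0$. Apply Lemma~\ref{measure} to $\nu_0=\sum_j2^{-j}f(x_j)^{-p}\delta_{x_j}$. We get $[\nu]_p<\infty$, $f\in L^p(\nu)$ and $Sf\notin L^p(\nu)$, so (a) fails.

For the converse we use Rubio de Francia's algorithm \cite{RdF}. Let $C=[\nu]_p^{1/p}<\infty$, let $f\in L^p(\nu)$ be $\prec$-decreasing, and define $F$ by
$$
F^r=\sum_{k\ge0}2^{-k}(C^{-k}T^kf)^r .
$$
Then $F$ is $\prec$-decreasing and $F\ge f$. By (\ref{T}), $F\in L^p(\nu)$, and by (\ref{convex}), $(TF)^r\le6C^rF^r$. Hence (b) gives $Sf\le SF\le C'F\in L^p(\nu)$.

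It follows that $S$ is bounded. Otherwise there would be $\prec$-decreasing $f_j$ with $\|f_j\|_p\le2^{-j}$ and $\|Sf_j\|_p\ge j$, and $f=\sum f_j$ would contradict what we have just proved.
\end{proof}

The following example shows that the total order cannot simply be deleted from the hypotheses of \cite{ABGS}, and that the power of the logarithm in Theorem~\ref{main} is the right one.

\begin{theorem}\label{example}
Let $1<p<\infty$. There is a constant $C_p$ with the following property. For each integer $L\ge2$ there are a finite space satisfying {\rm(A)} and {\rm(J$_K$)} with $K=8^L$, and a measure $\nu$, such that (with $\prec$ equal to $\le$)
$$
[\nu]_p\le C_p,\qquad\|S\|_{p,\nu}\ge\tfrac12L^{p-1}.
$$
On the disjoint union of these spaces, {\rm(A)} holds and the testing theorem fails.
\end{theorem}

\begin{proof}
Let $W$ be the rooted tree of words $z=i_1\dots i_k$ in the letters $1,\dots,L$, of length $|z|=k\le d:=\lceil L^{p-1}\rceil$. Put $s(z)=\sum_j(L+i_j)$. Open the edges independently, the edge that appends the letter $i$ with probability $2^{-L-i}/L$.

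Let $X$ be the set of subtrees of $W$ containing the root, with $u\le x$ if $u\supset x$. Let $\mu$ be the law of the open cluster of the root. Then $\mu_x$ is the law of this cluster when the edges of $x$ are declared open. Increasing events are positively correlated under a product measure \cite{Ha}, so (A) holds. Removing one leaf at a time gives (J$_K$), since $L4^L\le8^L$.

A word $z$ lies in the cluster with probability $L^{-|z|}2^{-s(z)}$. Define the decreasing function
$$
f(u)=\Big(\sum_{z\in u}2^{rs(z)}\Big)^{1/r}\ge\sum_{z\in u}2^{s(z)} .
$$
At the trivial subtree $o$ we have $\mu_o=\mu$, $f(o)=1$ and $Sf(o)\ge\sum_zL^{-|z|}=d+1$. By Lemma~\ref{measure} with $\nu_0=\delta_o$, it suffices to show that $Tf\le C_pf$.

We first bound $Tf(o)$. Fix $v\in W$ and an integer $s>s(v)$, and consider the descendants $z$ of $v$ with $s(z)=s$. Their parents are distinct, and the values of $s(\cdot)$ at these parents differ by less than $L$. So no parent is an ancestor of another, and hence $\sum_zL^{|v|-|z|}\le1/L$. Given that $v$ is in the cluster, the expected number of such $z$ in the cluster is thus at most $2^{s(v)-s}/L$.

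Let $N_s(u)$ be the number of $z\in u$ with $s(z)=s$. Then $N_0=1$, and $\int N_s\,d\mu\le2^{-s}/L$ for $s\ge1$. Grouping pairs of words by their last common ancestor, we get for $s\ge1$
$$
\int N_s^2\,d\mu\le\frac{2^{-s}}L+\sum_{j=0}^{s-1}2^{-j}\Big(\frac{2^{j-s}}L\Big)^2\le\frac{2^{1-s}}L .
$$
Now $f^r=1+\sum_{s\ge1}2^{rs}N_s$ and $r>1/2$. For integers $m\ge0$, Chebyshev's inequality gives
$$
\mu(\{f^r>1+2^{rm}\})\le\sum_{s>m}\frac{2^{-s}}L+2^{-2rm}\bigg(\sum_{s=1}^m2^{rs}\|N_s\|_{L^2(\mu)}\bigg)^2\le\frac{C2^{-m}}L .
$$
So $t\mu(\{f>t\})\le C/L$ for $t\ge3$. Since $\log f\le CLd$ everywhere, we conclude that $(Tf(o))^p\le3^p+C_pL^{1-p}d$, which is bounded independently of $L$.

Now let $x$ be arbitrary. Split each $u\supset x$ into parts $u_z$, $z\in x$, where $u_z$ consists of the words of $u$ whose longest initial segment in $x$ is $z$. Put $h_z(u)^r=\sum_{y\in u_z}2^{rs(y)}$, so that $f^r=\sum_{z\in x}h_z^r$ on $X_x$. The edges within $u_z$ are not in $x$, and so keep their original probabilities. Hence $\mu_x(\{h_z>t\})\le\mu(\{2^{s(z)}f>t\})$, and $Th_z(x)\le2^{s(z)}Tf(o)$. By (\ref{convex}), $Tf(x)\le3^{1/r}Tf(o)f(x)$, as required.
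\end{proof}

\section{Weights in $B_p(\R^n_+)$ and product spaces}

We return to Lebesgue measure on $\R^n_+$, with both orders equal to the coordinatewise one. The class $B_p(\R^n_+)$ of \cite{ABGS} consists of the weights with $[w]_p<\infty$. Given $1<B<\infty$, we write $q_0=p(1-1/B)$.

Sharpness will come from the weights
$$
w_{a,b}(x)=x_1^{a-1}(x_2\cdots x_n)^{b-1},\qquad0<a,b<p.
$$
In one dimension, $[t^{a-1}]_p=p/(p-a)$. To estimate $S\chi_D$, use this in the first variable, and use Theorem~\ref{main} or Remark~\ref{facts} in each of the others. This gives
$$
[w_{a,b}]_p\le\frac p{p-a}\Big(\frac p{p-b}\Big)^{(n-1)\max(1,p)} .
$$
Thus $[w_{a,b}]_p\le B$ whenever $a<q_0$ and $b$ is small enough.

\begin{theorem}\label{Rn}
For all $n\ge1$, $1<p<\infty$ and $1<B<\infty$,
$$
\sup\{\|S\|_{p,w}:[w]_p\le B\}=B .
$$
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{main} with $K=1$. If $0<\beta<a/p$, the function $f=x_1^{-\beta}\chi_{(0,1)^n}$ is in $L^p(w_{a,b})$ and satisfies $Sf\ge f/(1-\beta)$. So $\|S\|_{p,w_{a,b}}\ge p/(p-a)$, which tends to $B$ as $a\uparrow q_0$.
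\end{proof}

It is shown in \cite{ABGS} that, for $p\ge1$, each weight in $B_p(\R^n_+)$ belongs to some $B_{p-\varepsilon}(\R^n_+)$. Lemma~\ref{cover} gives the exact range of $\varepsilon$ and the exact constant, for all $p>0$. Neither depends on $n$.

\begin{theorem}
Let $0<p<\infty$ and $[w]_p\le B$. Then
$$
[w]_q\le\frac q{q-q_0},\qquad q_0<q\le p .
$$
This bound is best possible, and there is a weight with $[w]_p\le B$ that is not in $B_{q_0}(\R^n_+)$.
\end{theorem}

\begin{proof}
Let $D$ be decreasing with $w(D)<\infty$. Put $\varphi=S\chi_D$, $V(t)=w(\{\varphi\ge t\})$, and
$$
G(t)=\int\min(\varphi,t)^pw=\int_0^tps^{p-1}V(s)\,ds,\qquad0<t\le1,
$$
so that $G(1)\le Bw(D)$. Lemma~\ref{cover} says that $\min(\varphi,t)\le tS\chi_{\{\varphi\ge t\}}$. Hence, for almost every $t$,
$$
G(t)\le Bt^pV(t)=\frac Bp\,tG'(t).
$$
So $t^{-p/B}G(t)$ increases, and $G(t)\le G(1)t^{p-q_0}$. Integrating by parts,
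$$
\int\varphi^qw=\frac qp\int_0^1t^{q-p}G'(t)\,dt\le\frac qp\,G(1)\Big(1+\frac{p-q}{q-q_0}\Big)\le\frac q{q-q_0}\,w(D).
$$

For $D=(0,1)^n$ and $q>a$ we have $\int(S\chi_D)^qw_{a,b}\ge\frac q{q-a}w_{a,b}(D)$. Letting $a\uparrow q_0$ proves sharpness. It also provides weights $w_j$ with $[w_j]_p\le B$, $w_j(D)=1$ and $\int(S\chi_D)^{q_0}w_j\ge2^j$. Then $w=\sum2^{-j}w_j$ satisfies $[w]_p\le B$ and $[w]_{q_0}=\infty$.
\end{proof}

In finite dimension, the testing theorem survives arbitrarily large jumps. On a product of $n$ forests, iterating Theorem~\ref{forest} gives a bound of order $[\nu]_p^n$. The true order is linear up to a logarithm, and the logarithm is needed. We write $p'=p/(p-1)$.

\begin{theorem}
Let $X=X^1\times\dots\times X^n$ be a product of forests, with the product order and $\mu_x=\bigotimes_i\mu^i_{x_i}$. If $1<p<\infty$ and $[\nu]_p\le B<\infty$, then
$$
\|S\|_{p,\nu}\le C_{n,p}\,B\,(1+\log B)^{(n-1)/p'} .
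$$
Apart from the value of $C_{n,p}$, this is best possible.
\end{theorem}

\begin{proof}
For $J\subset\{1,\dots,n\}$, let $(u_J,x_{J^c})$ be the point with coordinates $u_i$ for $i\in J$ and $x_i$ otherwise. Define
$$
U_Jg(x)=\int g(u_J,x_{J^c})\prod_{i\in J}\mu^i_{x_i}(X^i_{u_i})^{p-1}\,d\mu_x(u),\qquad U=U_{\{1,\dots,n\}} .
$$
If $D$ is decreasing, $u\le x$ and $(u_J,x_{J^c})\in D$, then $u\in D$ and $\prod_{i\in J}\mu^i_{x_i}(X^i_{u_i})\le\mu_x(D)$. Hence $U_J\chi_D\le(S\chi_D)^p$. For $\prec$-decreasing $f$, it follows that $U_J(f^p)\le(Tf)^p$ and, by induction,
\begin{equation}\label{iter}
U_J^lU(f^p)\le(T^{l+1}f)^p .
\end{equation}
We will take $l=\lceil p\rceil$.

Fix $x$. On the chain $X^i_{x_i}$ put
$$
m_i(v)=\mu^i_{x_i}(X^i_v),\qquad d\tau_i=d\mu^i_{x_i}/m_i,\qquad h_i(v)=\tau_i([v,x_i]).
$$
In the $i$-th variable, $m_i(v)^p\,U_{\{i\}}g(v)=\int_{X^i_v}m_i^pg\,d\tau_i$. Since $[v,x_i]$ is totally ordered, the set $\{v\le v_1\le\dots\le v_l\le x_i\}$ has $\tau_i^{\otimes l}$-measure at least $h_i(v)^l/l!$. Therefore, with $m=\prod m_i$ and $\tau=\bigotimes\tau_i$,
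$$
U_J^lUg(x)\ge(l!)^{-n}\int g\,m^p\prod_{i\in J}h_i^l\,d\tau .
$$
Let $H=\prod_i\max(1,h_i)$ and $\omega=1+(H/B)^l$. Summing over $J$ and using (\ref{iter}), we get
\begin{equation}\label{first}
\int f^pm^p\omega\,d\tau\le C\big((Tf(x))^p+B^{-l}(T^{l+1}f(x))^p\big).
\end{equation}

Next, $\tau_i(\{h_i\le t\})\le2t$. Indeed, $\tau_i$ is $\sigma$-finite, and each subset $E$ of this set satisfies $\tau_i(E)^2\le2\int_Eh_i\,d\tau_i\le2t\,\tau_i(E)$. Decompose dyadically in each $\max(1,h_i)$. Since $l(p'-1)>1$,
\begin{equation}\label{second}
\begin{split}
\int\omega^{1-p'}d\tau&\le4^n\sum_{j\ge0}(j+1)^{n-1}2^j\min(1,2^{-j}B)^{l(p'-1)}\\
&\le CB(1+\log B)^{n-1}.
\end{split}
\end{equation}
By H\"older's inequality, $(Sf(x))^p=(\int fm\,d\tau)^p$ is at most the integral in (\ref{first}) times the $(p-1)$-th power of the integral in (\ref{second}). By (\ref{T}), the right-hand side of (\ref{first}) has $\nu$-integral at most $CB\|f\|_p^p$. This proves the estimate.

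\smallskip

For sharpness, let $R\ge2$ be an integer, and give $X=\{1,\dots,R\}^n$ the reverse of the usual order. Its largest element is $o=(1,\dots,1)$. For $0<\eta<1$, let $\mu$ be the product measure with
$$
\mu(X_k)=M(k):=\eta^{e(k)},\qquad e(k)=\sum_i(k_i-1)R^{i-1}.
$$
The map $e$ is injective, and $\mu(\{k\})/M(k)\to1$ as $\eta\to0$. The set $\Gamma=\{k:k_1\cdots k_n\le R\}$ satisfies $|\Gamma|\ge R$ and $|\Gamma|\ge c_nR(\log R)^{n-1}$.

Put $w(o)=R$, $w=1$ on the rest of $\Gamma$, and $w(k)=R^{n(k_1+\dots+k_n)}$ off $\Gamma$. Then
$$
\sum_{j:\,k\in X_j}w(j)\le2R\,w(k).
$$
Indeed, for $k\in\Gamma$ the sum has at most $R$ terms, all with $j\in\Gamma$. For $k\notin\Gamma$, each term with $j\ne k$ is at most $R^{-n}w(k)$.

Let $\nu(\{k\})=M(k)^pw(k)$. Given a nonempty decreasing set $D$, let $k$ minimize $e$ on $D$. As $\eta\to0$, the quotient $\mu(D\cap X_j)/M(k)$ tends to $\chi_{X_j}(k)$. Therefore
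$$
\int(S\chi_D)^p\,d\nu=\sum_j\mu(D\cap X_j)^pw(j)\le(2R+o(1))\,\nu(\{k\}),
$$
and $[\nu]_p\le3R$ for small $\eta$.

Finally, $f(k)=\max\{1/M(j):j\in\Gamma,\ k\in X_j\}$ is decreasing, with $fM=1$ on $\Gamma$ and $fM\le\eta$ elsewhere. As $\eta\to0$,
$$
\|f\|_p^p\to|\Gamma|+R-1\le2|\Gamma|,\qquad\|Sf\|_p^p\ge R\,(Sf(o))^p\to R\,|\Gamma|^p .
$$
So $\|S\|_{p,\nu}\ge c_{n,p}R(\log R)^{(n-1)/p'}$ for small $\eta$.
\end{proof}

Our last result removes the product structure of the measure as well. On $\R^n_+$, the only assumption needed is that $S$ maps the cone into itself.

\begin{theorem}
Let $\mu$ be a Borel measure on $\R^n_+$ with $0<\mu(X_x)<\infty$ for all $x$, and suppose that its Hardy operator preserves decreasing functions. Then $\|S\|_{p,\nu}\le(p[\nu]_p)^n$ for every measure $\nu$ and $1<p<\infty$.
\end{theorem}

\begin{proof}
Let $S_Jf(x)=\int f(u_J,x_{J^c})\,d\mu_x(u)$, and write $S_k=S_{\{k\}}$. If $f$ is decreasing, then $S_Jf\le Sf$. Moreover, $S_Jf$ is decreasing, since for $y\le x$
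$$
S_Jf(x)\le\int f(u_J,y_{J^c})\,d\mu_x(u)\le S_Jf(y).
$$
The operator $S_k$ is the Hardy operator of a forest, in which two points are comparable when they differ at most in the $k$-th coordinate. By Theorem~\ref{forest}, with $\prec$ the coordinatewise order, its norm is at most $p[\nu]_p$. It is therefore enough to prove that
\begin{equation}\label{dom}
S_{J\cup\{k\}}f\le S_kS_Jf
\end{equation}
for $k\notin J$ and decreasing $f$, since this gives $Sf\le S_1\cdots S_nf$.

Fix $x$. Both sides of (\ref{dom}) are integrals of $f$ against probability measures, so we may assume that $f$ is bounded and continuous. (By inner regularity it suffices to treat $\chi_D$ for closed decreasing sets $D$, and $\chi_D$ is the limit of the decreasing functions $(1-j\,{\rm dist}(\cdot,D))_+$.)

Let $x(s)$ be $x$ with its $k$-th coordinate replaced by $s$. For $0\le a<b\le x_k$, put $E=\{u\le x:a<u_k\le b\}$ and $g(u)=f(u_J,x(b)_{J^c})$. If $a>0$, then $E=X_{x(b)}\setminus X_{x(a)}$ and $Sg(x(a))\ge Sg(x(b))$. If $a=0$, then $E=X_{x(b)}$. In both cases,
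$$
\int_Eg\,d\mu_x\le\mu_x(E)\,Sg(x(b))=\mu_x(E)\,S_Jf(x(b))\le\int_ES_Jf(x(u_k))\,d\mu_x(u).
$$
Sum over the intervals $(a,b]$ of a partition of $(0,x_k]$, and let the mesh tend to zero. This gives (\ref{dom}).
\end{proof}

\end{document}
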